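\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcounter{theorem}
\newtheorem{theo}[theorem]{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newenvironment{demo}{\trivlist\item[\hskip\labelsep{\rm Proof.}\enskip]}%
{\hfill$\square$\endtrivlist}
\def\E{{\bf E}}
\def\I{{\bf I}}
\def\N{{\bf N}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\lc{{\cal L}}
\def\mc{{\cal M}}
\def\tc{{\cal T}}
\def\ep{\varepsilon}

\begin{document}
\title{THE LOCAL MAXIMA OF A L\'EVY PROCESS WITH PRESCRIBED RANGES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a two-sided L\'evy process. For $a,b>0$, let $\mc_{a,b}$ be the set
of times $t$ at which $X$ attains its maximum over $]t-a,t+b[$. Leuridan found
the law of this set for Brownian motion. We find it for every L\'evy process,
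jointly with the heights of the maxima, by means of a truncated Wiener--Hopf
identity. The laws of the sets $\mc_{a,b}$ depend only on the function
$t\mapsto P[X_t>0]$, and they determine it. We obtain the exact tail of the
durations between successive points and prove a conjecture of Leuridan. For
Brownian motion, we also give the joint law of all the sets $\mc_{a,b}$.
\end{abstract}

\begin{flushleft}
{\it Mathematics Subject Classification}: 60G51, 60J65, 60G55, 60K05.\\
{\it Keywords}: L\'evy process, local maximum, point process, renewal,
Wiener--Hopf factorization, ladder process.
\end{flushleft}

\section{Introduction}

Let $X=(X_t)_{t\in\R}$ be a two-sided L\'evy process: $X$ is c\`adl\`ag,
vanishes at $0$ and has independent stationary increments, with
$\E[e^{i\xi X_t}]=e^{-t\Psi(\xi)}$ for $t\ge0$. We study the times and the
heights of its local maxima. To allow for jumps, put $X^*_t=\max(X_{t-},X_t)$.
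The left and right ranges at time $t$ are
$$U_t=\inf\{s>0: X^*_{t-s}\ge X^*_t\},\qquad
V_t=\inf\{s>0: X^*_{t+s}>X^*_t\},$$
and for $a,b>0$ we set
$$\mc_{a,b}=\{t\in\R: U_t\ge a\ ;\ V_t\ge b\}.$$
Thus $t\in\mc_{a,b}$ when $t$ is the first time at which $X^*$ is maximal on
the window $]t-a,t+b[$. Two points of $\mc_{a,b}$ are at least $a\wedge b$
apart. If $X$ is nonincreasing or strictly increasing, these sets are empty.
{\it We exclude these two cases and make no other assumption.} Equivalently,
the function $\rho(t)=P[X_t>0]$ is neither almost everywhere $0$ nor almost
everywhere $1$.

For Brownian motion, Leuridan \cite{L10} computed the correlation functions of
$\mc_{a,b}$ and deduced that this set is a stationary renewal process. His
computation uses the explicit joint law of the Brownian maximum, its location
and the endpoint. No such formula is available for a general L\'evy process.

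We shall see that none is needed. Let $\Delta$ be the duration between two
successive points of $\mc_{a,b}$ and $H$ the difference of their heights. Our
main result (Theorem~\ref{law}) says that the successive pairs $(\Delta,H)$
are independent and that
\begin{equation}\label{main}
1-\E[e^{-\theta\Delta+i\xi H}]
=\frac{\theta+\Psi(\xi)}{\kappa_b(\theta,\xi)\,\hat\kappa_a(\theta,\xi)}.
\end{equation}
Here $\kappa_b$ and $\hat\kappa_a$ are the exponents of the ascending and
descending ladder processes, killed at their first jump of duration at least
$b$ and at least $a$ respectively. The correlation functions remain explicit
when each point has its own window, provided that no window contains another
(Theorem~\ref{corr}).

It follows that the law of $\mc_{a,b}$ depends only on the restriction of
$\rho$ to $]0,a\vee b[$, and a converse holds (Theorem~\ref{univ}). In
particular, Leuridan's formulas are valid without change for every symmetric
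L\'evy process which is not compound Poisson. We also deduce the exact tail of
$\Delta$ (Theorem~\ref{tail}) and the conjecture of \cite[Section 7.2]{L10}.
Finally, for Brownian motion, we describe all the sets $\mc_{a,b}$
simultaneously, with no condition on the windows (Theorem~\ref{joint}). This
joint law is not universal: it characterizes Brownian motion among L\'evy
processes (Proposition~\ref{char}). We do not compute it for other processes.

The closest work after \cite{L10} is that of Pitman and Tang \cite{PT}. They
show that the location of the extremum of a L\'evy process in a sliding window
is a Markov process, and they compute its kernel for stable processes. As
$\mc_{a,b}$ is essentially a level set of that process, the renewal property
of the times, and their law in the stable case, are implicit in \cite{PT}.
For Brownian motion and $\xi=0$, formula (\ref{main}) is
\cite[Theorem 1.5]{PT} when $a=b$, and it can be extracted from
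\cite[Section 7.2]{L10} when $a\ne b$. The law of $H$ was left open in
\cite{PT}, even for Brownian motion with $a=b$; it is given in
Corollary~\ref{brown}.

Other ways of selecting local maxima also lead to renewal structures. Neveu
and Pitman \cite{NP} use depths, and their Palm formula is our tool in the
last section. Abramson and Evans \cite{AE} and Leuridan \cite{L26} use slopes;
the Laplace transform in \cite[Theorem 1]{L26} can be written in the same
shape as (\ref{main}).

\section{Direct computations for random walks}

Throughout the paper, $z=(\theta,\xi)$ with $\xi\in\R$ and, unless otherwise
stated, $\theta>0$. We write $e_z(t,x)=e^{-\theta t+i\xi x}$ and
$\lc\mu(z)=\int e_z\,d\mu$ for a measure $\mu$ on $\R_+\times\R$. For measures
and functions on $\R_+$, $\lc$ is the Laplace transform.

In this section, $(S_n)_{n\in\Z}$ is an arbitrary two-sided random walk with
$S_0=0$, and $a,b\ge0$ are integers. Let $\mc^S_{a,b}$ be the set of $n\in\Z$
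such that $S_{n-j}<S_n$ for $1\le j\le a$ and $S_{n+j}\le S_n$ for
$1\le j\le b$. Put
$$\tau=\inf\{n\ge1:S_n>0\},\qquad \hat\tau=\inf\{n\ge1:S_n\le0\},$$
and define a measure $h^S_{a,b}$ on $\N^*\times\R$ by
$$h^S_{a,b}(\{r\}\times dx)=P[S_r\in dx\ ;\ S_j\le0\ (1\le j\le b\wedge r)\ ;\
S_{r-j}<S_r\ (1\le j\le a\wedge r)].$$
This measure gives no mass to the times $r\le a\wedge b$. The following
identity is the source of all our formulas.

\begin{prop}\label{WH}{\bf (Truncated Wiener--Hopf identity)}
Let $\varphi=\E[e_z(1,S_1)]$, $\chi=\E[e_z(\tau,S_\tau)\,;\tau\le b]$ and
$\hat\chi=\E[e_z(\hat\tau,S_{\hat\tau})\,;\hat\tau\le a]$. Then
$$1+\lc h^S_{a,b}(z)=\frac{(1-\chi)(1-\hat\chi)}{1-\varphi}.$$
\end{prop}

\begin{demo}
For $r\ge0$, let $\hat\tau_r=\inf\{j\ge1:S_r-S_{r-j}\le0\}$,
$A_r=[\tau\le b\wedge r]$ and $\hat A_r=[\hat\tau_r\le a\wedge r]$. The
left-hand side equals
$$\sum_{r\ge0}\E\big[e_z(r,S_r)(1-\I_{A_r})(1-\I_{\hat A_r})\big].$$
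We claim that $\tau+\hat\tau_r\le r$ on $A_r\cap\hat A_r$. Otherwise
$m=r-\hat\tau_r$ satisfies $0\le m<\tau\le r$. The definition of $\tau$ then
gives $S_m\le0<S_\tau$, while that of $\hat\tau_r$ gives
$S_\tau\le S_r\le S_m$, a contradiction.

The event $[\tau=i]$ depends on the first $i$ steps, and $[\hat\tau_r=j]$ on
the last $j$ steps before time $r$. Read backwards, these last steps are those
of a copy of $S$. By the claim, the two blocks are disjoint on
$A_r\cap\hat A_r$, and the steps between them are unconstrained. Expanding the
product, we find that the four sums are $1$, $-\chi$, $-\hat\chi$ and
$\chi\hat\chi$, each divided by $1-\varphi$.
\end{demo}

\begin{prop}\label{prod}{\bf (Product formula)}
Let $t_1<\dots<t_n$ and $a_k,b_k\ge0$ be integers such that the sequences
$(t_k-a_k)$ and $(t_k+b_k)$ are nondecreasing. Then
\begin{multline*}
P[\forall k\le n,\ t_k\in\mc^S_{a_k,b_k}\ ;\
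\forall k<n,\ S_{t_{k+1}}-S_{t_k}\in dx_k]\\
=P[\hat\tau>a_1]\,P[\tau>b_n]
\prod_{k=1}^{n-1}h^S_{a_{k+1},b_k}(\{t_{k+1}-t_k\}\times dx_k).
\end{multline*}
\end{prop}

\begin{demo}
Put $t_0=-\infty$ and $t_{n+1}=+\infty$. Among the inequalities expressing that
$t_k\in\mc^S_{a_k,b_k}$, keep only those which compare $S_{t_k}$ with some
$S_j$, $t_{k-1}\le j\le t_{k+1}$. They imply the others. Indeed, if
$t_k+b_k>t_{k+1}$, we have kept $S_{t_{k+1}}\le S_{t_k}$, and by downward
induction on $k$ we have $S_j\le S_{t_{k+1}}$ for
$t_{k+1}\le j\le t_{k+1}+b_{k+1}$. This covers all the missing
$j\le t_k+b_k$. The argument on the left is symmetric.

The inequalities kept form $n+1$ events, which depend on the steps in the
successive intervals $]t_k,t_{k+1}]$. Independence gives the formula.
\end{demo}

\section{The truncated ladder exponents}

We return to the process $X$. The term ``compound Poisson'' will always mean
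``without drift''. We shall use the following fact twice:
\begin{quote}
$(*)$ if $X$ is not compound Poisson, then for each $x$, $P[X_t=x]=0$ for all
but countably many $t$.
\end{quote}
Indeed, $X_t$ has no atom unless $X$ is a compound Poisson process plus a
drift \cite[Theorem 27.4]{Sato}, and the atoms of a compound Poisson process
lie in a countable set independent of $t$.

Define
\begin{align*}
\kappa(z)&=\exp\int_0^\infty\E[e^{-t}-e_z(t,X_t)\ ;\ X_t>0]\,\frac{dt}t,\\
\hat\kappa(z)&=\exp\int_0^\infty\E[e^{-t}-e_z(t,X_t)\ ;\ X_t\le0]\,\frac{dt}t.
\end{align*}
Frullani's integral gives $\kappa(z)\hat\kappa(z)=\theta+\Psi(\xi)$. By
Fristedt's formula \cite[Chapter VI]{Bertoin}, these are the exponents of the
ladder processes. In particular
\begin{equation}\label{LK}
\kappa(z)=k_0+d\theta-id_1\xi+\int(1-e_z)\,d\Lambda,
\end{equation}
where $k_0,d,d_1\ge0$ and $\Lambda$ is a measure on $\R_+^2\setminus\{0\}$
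which integrates $1\wedge(t+x)$. The same holds for $\hat\kappa$, with
$\hat d_1\le0$ and $\hat\Lambda$ carried by $\R_+\times\R_-$. The proof of
Lemma~\ref{approx} rederives (\ref{LK}) in a way which covers compound Poisson
processes.

Let $\Pi$ be the time marginal of $\Lambda$ on $]0,\infty[$. For $b>0$, put
$$p(b)=k_0+\Pi[b,\infty[,\qquad
\kappa_b(z)=\kappa(z)+\int_{[t\ge b]}e_z\,d\Lambda.$$
Define $\hat\Pi$, $\hat p$ and $\hat\kappa_a$ likewise. These exponents extend
continuously to $\theta=0$. We omit $\xi$ when it is $0$; thus
\begin{equation}\label{kb}
\kappa_b(\theta)=p(b)+d\theta+\int_{]0,b[}(1-e^{-\theta t})\,\Pi(dt)
=\theta\Big(d+\int_0^\infty e^{-\theta t}p(t\wedge b)\,dt\Big).
\end{equation}

For $\ep>0$, consider the walk $S_n=X_{n\ep}$ and put
$$n_\ep=1-\E[e^{-\ep\tau}],\qquad p^\ep(b)=\frac{P[\ep\tau\ge b]}{n_\ep},
\qquad
\kappa^\ep_b(z)=\frac{1-\E[e_z(\ep\tau,S_\tau)\,;\ep\tau<b]}{n_\ep}.$$
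Define $\hat n_\ep$, $\hat p^\ep$ and $\hat\kappa^\ep_a$ with $\hat\tau$ in
place of $\tau$.

\begin{lemm}\label{approx}{\bf (Approximation of the exponents)}
One has $n_\ep\hat n_\ep=1-e^{-\ep}$. If $\Pi\{b\}=0$, then
$\kappa^\ep_b(z)\to\kappa_b(z)$ and $p^\ep(b)\to p(b)$ as $\ep\to0$. The same
holds for the quantities with hats.
\end{lemm}

\begin{demo}
The Spitzer--Baxter identity \cite[XVIII.3]{Feller} reads
$$1-\E[e_z(\ep\tau,S_\tau)\,;\tau<\infty]
=\exp\Big(-\sum_{n\ge1}\frac1n\E[e_z(n\ep,X_{n\ep})\,;X_{n\ep}>0]\Big),$$
and likewise for $\hat\tau$ with the event $[X_{n\ep}\le0]$. This gives the
first assertion. It also shows that $\kappa^\ep:=\kappa^\ep_\infty$ is the
exponential of a Riemann sum for the integral defining $\kappa$. The integrand
decays exponentially at infinity. It is $O(t^{-1/2})$ at $0$, because
$\E[1\wedge X_t^2]=O(t)$. It is continuous at every $t$ such that
$P[X_t=0]=0$, and everywhere if $X$ is compound Poisson. By $(*)$ and
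dominated convergence, $\kappa^\ep\to\kappa$.

Let $n_\ep\Lambda^\ep$ be the law of $(\ep\tau,S_\tau)$ on $[\tau<\infty]$. For
$q>0$, the function
$$z\mapsto\kappa^\ep(q+\theta,\xi)-\kappa^\ep(q,0)
=\int(1-e_z)e^{-qt}\,d\Lambda^\ep\qquad(\theta\ge0)$$
is the exponent of a compound Poisson law on $\R_+^2$. Its limit is continuous
at $0$, so these laws converge weakly to an infinitely divisible law on
$\R_+^2$. Write the exponent of the latter as
$d\theta-id_1\xi+\int(1-e_z)e^{-qt}d\Lambda$. By uniqueness of this
representation, $d$, $d_1$ and $\Lambda$ do not depend on $q$. Letting $q\to0$
gives (\ref{LK}), since $\kappa(q,0)\ge0$.

By \cite[Theorem 8.7]{Sato},
$\int fe^{-qt}d\Lambda^\ep\to\int fe^{-qt}d\Lambda$ whenever $f$ is bounded,
vanishes near $0$ and is $\Lambda$-almost everywhere continuous. The choice
$q=\theta$, $f=e^{i\xi x}\I_{[t\ge b]}$ gives
$\kappa_b^\ep(z)\to\kappa_b(z)$. Finally, the functions $p^\ep$ are
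nonincreasing and
$\lc p^\ep(\theta)=\kappa^\ep(\theta)/\theta\to d+\lc p(\theta)$. Hence
$p^\ep\to p$ at the continuity points of $p$.
\end{demo}

\begin{lemm}\label{pos}{\bf (Nondegeneracy)}
The measures $W=\hat d\,\delta_0+\hat p(t)dt$ and
$\hat W=d\,\delta_0+p(t)dt$ have Laplace transforms $1/\kappa(\theta)$ and
$1/\hat\kappa(\theta)$. Moreover:
\begin{enumerate}
\item $d\hat d=0$, and the functions $p$ and $\hat p$ never vanish;
\item if $d=0$, the restriction of $\Pi$ to $]0,b[$ is not carried by a
lattice $\eta\N$, and in particular is not zero. The same holds with hats.
\end{enumerate}
\end{lemm}

\begin{demo}
The first assertion and the equality $d\hat d=0$ follow from
$\kappa(\theta)\hat\kappa(\theta)=\theta$. Thus $W$ is the potential measure
of the killed subordinator with exponent $\kappa(\theta)$. This exponent is
not constant, since $\rho$ is not almost everywhere $0$. So $W$ has unbounded
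support, and the nonincreasing function $\hat p$ never vanishes. The same
argument applies to $p$, since $\rho$ is not almost everywhere $1$. If the
second point failed, the restriction of $W$ to $[0,b[$ would be carried by a
lattice, contradicting $\hat p>0$.
\end{demo}

\section{Passage to continuous time: correlation functions of $\mc_{a,b}$}

Let $\mc^\ep_{a,b}$ be the set of $t\in\ep\Z$ such that $X_s<X_t$ for
$s\in\ep\Z\,\cap\,]t-a,t[$ and $X_s\le X_t$ for $s\in\ep\Z\,\cap\,]t,t+b[$.
This is $\ep\mc^S_{a_\ep,b_\ep}$, where $S_n=X_{n\ep}$,
$a_\ep=\lceil a/\ep\rceil-1$ and $b_\ep=\lceil b/\ep\rceil-1$. To let $\ep$
tend to $0$, we must control ties. Call $t$ a {\it weak maximum} if
$X^*\le X^*_t$ in a neighbourhood of $t$.

\begin{lemm}\label{ties}{\bf (Distinct heights)}
If $X$ is not compound Poisson, then almost surely $X^*$ takes different
values at different weak maxima.
\end{lemm}

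\begin{demo}
For $s_1<s_2<s_3<s_4$, write
$$\sup_{[s_3,s_4]}X-\sup_{[s_1,s_2]}X=(X_{s_3}-X_{s_2})+Y.$$
The variable $Y$ is independent of $X_{s_3}-X_{s_2}$, and its law depends only
on $s_2-s_1$ and $s_4-s_3$. By $(*)$ and Fubini's theorem, almost surely the
two suprema differ for almost every quadruple. Two weak maxima of the same
height would make them equal on a nonempty open set of quadruples.
\end{demo}

Call a number $u>0$ {\it exceptional} if it is an atom of $\Pi$ or $\hat\Pi$,
or if with positive probability there is a time $t$ such that
$U_t\wedge V_t>0$ and $u\in\{U_t,V_t\}$. There are only countably many
exceptional numbers, because the cardinality of $\mc_{1/m,1/m}\cap[-m,m]$ is
bounded for each $m$.

\begin{lemm}\label{sets}{\bf (Approximation of the maxima)}
If $a$ and $b$ are not exceptional, then almost surely
$$\sum_{t\in\mc^\ep_{a,b}}\delta_{(t,X_t)}\longrightarrow
\sum_{t\in\mc_{a,b}}\delta_{(t,X^*_t)}\quad\text{vaguely as }\ep\to0.$$
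\end{lemm}

\begin{demo}
The points of $\mc^\ep_{a,b}$ are at least $a\wedge b$ apart, so it suffices
to prove the two statements below. We use that $X^*$ is upper semicontinuous,
and that each $X^*_s$ is a limit of values of $X$ at grid points tending to
$s$.

1. {\it Each $t\in\mc_{a,b}$ is a limit of points $t_\ep\in\mc^\ep_{a,b}$.}
Since $U_t>a$ and $V_t>b$, we can choose $I=[t-a',t+b']$ with $a<a'<U_t$ and
$b<b'<V_t$. Let $t_\ep$ be the first point at which $X$ is maximal on
$I\cap\ep\Z$. If $X$ is not compound Poisson, Lemma~\ref{ties} shows that $t$
is the only maximizer of $X^*$ on $I$. As $X_{t_\ep}\to X^*_t$, upper
semicontinuity forces $t_\ep\to t$. If $X$ is compound Poisson, $t$ is the time
of an upward jump, and for small $\ep$, $t_\ep$ is the first grid point in
$[t,\infty[$. In both cases $]t_\ep-a,t_\ep+b[\,\subset I$ for small $\ep$, so
$t_\ep\in\mc^\ep_{a,b}$.

2. {\it If $t_\ep\in\mc^\ep_{a,b}$ and $t_\ep\to t$ along a subsequence, then
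$t\in\mc_{a,b}$ and $X_{t_\ep}\to X^*_t$.} For every $s\in\,]t-a,t+b[$,
$$X^*_s\le\liminf X_{t_\ep}\le\limsup X_{t_\ep}\le X^*_t.$$
Taking $s=t$ gives the convergence of the heights. It remains to see that
$X^*_s<X^*_t$ when $t-a<s<t$. If $X$ is not compound Poisson, this follows
from Lemma~\ref{ties}. If it is, its paths are step functions. So for small
$\ep$ we have $X^*_t=X_{t_\ep}$, and $X^*_s$ is the value of $X$ at a grid
point of $]t_\ep-a,t_\ep[$, which is smaller.
\end{demo}

We can now state the general form of the correlation formula of \cite{L10}.

\begin{theo}\label{corr}{\bf (Correlation functions)}
For all $a,b>0$, there is a positive measure $h_{a,b}$ on
$[a\wedge b,\infty[\,\times\R$ such that
\begin{equation}\label{Lh}
1+\lc h_{a,b}(z)=\frac{\kappa_b(z)\,\hat\kappa_a(z)}{\theta+\Psi(\xi)}.
\end{equation}
Fix $n\ge1$ and positive numbers $a_1,b_1,\dots,a_n,b_n$. Let $D$ be the set of
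$(t_1,\dots,t_n)$ such that the sequences $(t_k)$, $(t_k-a_k)$ and $(t_k+b_k)$
are strictly increasing. For every Borel function $F\ge0$ on $\R^n\times\R^{n-1}$
which vanishes outside $D\times\R^{n-1}$,
\begin{multline}\label{moment}
\E\Big[\sum_{t_1\in\mc_{a_1,b_1}}\!\!\cdots\!\!\sum_{t_n\in\mc_{a_n,b_n}}
F\big((t_k)_{k\le n},(X^*_{t_{k+1}}-X^*_{t_k})_{k<n}\big)\Big]\\
=\hat p(a_1)\,p(b_n)\int F\big((t_k)_{k\le n},(x_k)_{k<n}\big)\,dt_1
\prod_{k=1}^{n-1}h_{a_{k+1},b_k}(dr_k,dx_k),
\end{multline}
where $t_{k+1}=t_k+r_k$ in the integral. In particular, $\mc_{a,b}$ has
intensity $c_{a,b}=\hat p(a)p(b)>0$.
\end{theo}

\begin{demo}
Assume first that none of the parameters is exceptional. Let $h^\ep_{a,b}$ be
the measure $h^S_{a_\ep,b_\ep}$ with time multiplied by $\ep$; it is carried
by $[a\wedge b,\infty[\,\times\R$. Proposition~\ref{WH} and Lemma~\ref{approx}
give
$$1+\lc h^\ep_{a,b}(z)=\frac{1-e^{-\ep}}{1-e^{-\ep(\theta+\Psi(\xi))}}\,
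\kappa^\ep_b(z)\hat\kappa^\ep_a(z)\longrightarrow
\frac{\kappa_b(z)\hat\kappa_a(z)}{\theta+\Psi(\xi)}.$$
By the continuity theorem, for each $q>0$ the finite measures
$e^{-qt}h^\ep_{a,b}$ converge weakly. Hence $h^\ep_{a,b}$ converges vaguely to
a positive measure satisfying (\ref{Lh}).

It is enough to prove (\ref{moment}) when $F$ is continuous with compact
support in $D\times\R^{n-1}$. For small $\ep$, Proposition~\ref{prod} applies
on this support. The analogue of the left-hand side for the sets
$\mc^\ep_{a_k,b_k}$ is therefore equal to
$$\frac{1-e^{-\ep}}{\ep}\,\hat p^\ep(a_1)\,p^\ep(b_n)
\int F\ \lambda_\ep(dt_1)\prod_{k=1}^{n-1}h^\ep_{a_{k+1},b_k}(dr_k,dx_k),$$
where $\lambda_\ep$ gives mass $\ep$ to each point of $\ep\Z$. This tends to the
right-hand side of (\ref{moment}). On the left, the sums converge almost
surely by Lemma~\ref{sets}, and they have a bounded number of nonzero terms.
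Dominated convergence gives (\ref{moment}).

In general, approach each parameter from below by numbers which are not
exceptional. As $a'\uparrow a$ and $b'\uparrow b$, the locally finite sets
$\mc_{a',b'}$ decrease to $\mc_{a,b}$. The functions $p$, $\hat p$,
$b\mapsto\kappa_b(z)$ and $a\mapsto\hat\kappa_a(z)$ are left-continuous. The
same passage to the limit then applies.
\end{demo}

\paragraph{Remark.} Let $\Pi_b$ and $\hat\Pi_a$ be the restrictions of $\Pi$ to
$[b,\infty[$ and of $\hat\Pi$ to $[a,\infty[$. Since
$\kappa_b(\theta)/\kappa(\theta)=1+\lc(\Pi_b*W)(\theta)$, formula (\ref{Lh})
shows that the time marginal of $h_{a,b}$ is
$$\Pi_b*W+\hat\Pi_a*\hat W+\Pi_b*\hat\Pi_a*(\I_{\R_+}dt).$$
The last term vanishes before $a+b$. After $a+b$, the sum has constant density
$c_{a,b}$, by independence of the increments. If $\rho$ is constant, then
$\kappa(\theta)=\theta^\rho$ and $c_{a,b}=\pi^{-1}\sin(\pi\rho)a^{\rho-1}b^{-\rho}$,
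and the density at $r<a+b$ is
$$\frac{\sin\pi\rho}{\pi r}\Big[\Big(\frac{(r-b)_+}{b}\Big)^{\rho}
+\Big(\frac{(r-a)_+}{a}\Big)^{1-\rho}\Big].$$
For $\rho=1/2$, this is the function found in \cite{L10}.

\section{Law of the durations and of the differences of heights}

\begin{theo}\label{law}{\bf (Law of $\mc_{a,b}$ and of its heights)}
Let $a,b>0$. Almost surely, $\mc_{a,b}$ consists of a doubly infinite sequence
$\dots<T_0\le0<T_1<\dots$. Put
$\Delta_n=T_{n+1}-T_n$ and $H_n=X^*_{T_{n+1}}-X^*_{T_n}$. Then:
\begin{itemize}
\item The pairs $(\Delta_n,H_n)$, $n\ne0$, are independent and have the same
law $g_{a,b}$. Their family is independent of $(T_0,\Delta_0,H_0)$.
\item The law $g_{a,b}$ equals $\sum_{l\ge1}(-1)^{l-1}h_{a,b}^{*l}$, and for
$\theta\ge0$ and $\xi\in\R$,
$$1-\lc g_{a,b}(\theta,\xi)=
\frac{\theta+\Psi(\xi)}{\kappa_b(\theta,\xi)\,\hat\kappa_a(\theta,\xi)}.$$
\item The triple $(T_0,\Delta_0,H_0)$ has law
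$c_{a,b}\,\I_{[-r<t\le0]}\,dt\ g_{a,b}(dr,dx)$.
\end{itemize}
\end{theo}

\begin{demo}
We follow the inclusion--exclusion argument of \cite[Section 4]{L10}, and drop
the indices $a,b$. Define $g$ by the series in the statement, which is a
finite sum on each bounded time interval.

Suppose that $N$ points of $\mc$ lie strictly between two given points of
$\mc$. Then $\I_{[N=0]}=\sum_{l\ge0}(-1)^l\binom Nl$, and $\binom Nl$ counts
the increasing $l$-tuples of intermediate points. Apply Theorem~\ref{corr}
with all the windows equal, so that $D=\{t_1<\dots<t_n\}$. For $F$ bounded
with bounded support in time, we obtain
\begin{equation}\label{consec}
\E\Big[\sum_{t_1<\dots<t_n\ {\rm consecutive\ in}\ \mc}F\Big]
=c\int F\ dt_1\prod_{k=1}^{n-1}g(dr_k,dx_k),
\end{equation}
where $F$ has the same arguments as in (\ref{moment}).

The case $n=2$ shows that $g$ is positive, so (\ref{consec}) extends to all
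$F\ge0$. From $g+g*h=h$ we get $(1-\lc g)(1+\lc h)=1$, which is the announced
formula for $\theta>0$. Take $\xi=0$ and let $\theta\to0$. Since
$\kappa_b(0)\hat\kappa_a(0)=c>0$, the measure $g$ is a probability and its
time marginal has mean $1/c$. The formula extends to $\theta=0$ by continuity.

Finally, take $n=2m+2$ in (\ref{consec}) and include in $F$ the indicator of
$[t_{m+1}\le0<t_{m+2}]$. At most one tuple contributes to the sum. When $F$ is
this indicator alone, the right-hand side is $c\int r\,g(dr,dx)=1$. So the
tuple $(T_{-m},\dots,T_{m+1})$ exists almost surely, and (\ref{consec}) gives
the stated law.
\end{demo}

In particular $T_1$ has density $c_{a,b}P[\Delta_1>t]$, whence
$$\E[e^{-\theta T_1}]=\frac{p(b)}{\kappa_b(\theta)}\times
\frac{\hat p(a)}{\hat\kappa_a(\theta)}.$$
The first factor is the Laplace transform of the ascending ladder time process
just before it is killed or makes a jump of size at least $b$. The second has
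the same meaning for the descending one. So $T_1$ is distributed as a sum of
two independent ladder times. Pitman and Tang \cite[Theorem 1.5]{PT} found this
for Brownian motion with $a=b$.

To state the Brownian case, we use the Kummer function
$$M(x)={}_1F_1\big(-\tfrac12;\tfrac12;x\big)
=1-\sum_{n\ge1}\frac{x^n}{(2n-1)\,n!}.$$

\begin{coro}\label{brown}{\bf (Brownian heights)}
Let $X$ be a standard Brownian motion, $\alpha=\sqrt{2/(\pi a)}$ and
$\beta=\sqrt{2/(\pi b)}$. Then
$$\E[e^{-\theta\Delta_1+i\xi H_1}]=1-\frac{2\theta+\xi^2}
{(\beta M(-b\theta)-i\xi)(\alpha M(-a\theta)+i\xi)},$$
and $H_1$ has density
$$x\mapsto\frac{\beta^2e^{-\beta x}\,\I_{[x>0]}
+\alpha^2e^{\alpha x}\,\I_{[x<0]}}{\alpha+\beta}.$$
\end{coro}

\begin{demo}
Here $\kappa(z)=\sqrt\theta-i\xi/\sqrt2$ and
$\hat\kappa(z)=\sqrt\theta+i\xi/\sqrt2$. Both $\Lambda$ and $\hat\Lambda$ are
carried by $[x=0]$, and $\Pi(dt)=\hat\Pi(dt)=t^{-3/2}dt/(2\sqrt\pi)$. Expanding
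the exponential in (\ref{kb}) gives
$\kappa_b(\theta)=M(-b\theta)/\sqrt{\pi b}$, and the first formula follows. At
$\theta=0$, its right-hand side equals
$$\frac1{\alpha+\beta}\Big(\frac{\beta^2}{\beta-i\xi}
+\frac{\alpha^2}{\alpha+i\xi}\Big),$$
which is the Fourier transform of the stated density.
\end{demo}

For $a=b=1$, $H_1$ thus has a Laplace distribution with variance $\pi$, in
agreement with the two moments computed in \cite{PT}.

\section{Link between the laws of the sets $\mc_{a,b}$ and $\rho$}

In this section, primes refer to a second L\'evy process $X'$, subject to the
same convention as $X$.

\begin{theo}\label{univ}{\bf (Universality and its converse)}
For $A>0$, the following are equivalent:
\begin{enumerate}
\item $\rho=\rho'$ almost everywhere on $]0,A[$;
\item for all $a,b\in\,]0,A]$, the sets $\mc_{a,b}$ and $\mc'_{a,b}$ have the
same law.
\end{enumerate}
\end{theo}

\begin{demo}
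By Theorem~\ref{law}, the law of $\mc_{a,b}$ and the function
$\theta\mapsto\kappa_b(\theta)\hat\kappa_a(\theta)$ determine each other.

Assume 1. For some constant $C>0$,
$$\frac1{\kappa'(\theta)}=\frac C{\kappa(\theta)}
\exp\int_A^\infty e^{-\theta t}(\rho'(t)-\rho(t))\frac{dt}t.$$
The exponential is the Laplace transform of $\delta_0$ plus a signed measure
carried by $[A,\infty[$. Hence $W'=CW$ on $[0,A[$. Likewise
$\hat W'=\hat W/C$ on $[0,A[$, since $\kappa'\hat\kappa'=\kappa\hat\kappa$ when
$\xi=0$. By (\ref{kb}) and the left-continuity of $p$ and $\hat p$, we get
$\kappa'_b(\theta)=\kappa_b(\theta)/C$ and
$\hat\kappa'_a(\theta)=C\hat\kappa_a(\theta)$ for $a,b\le A$. This proves 2.

Assume 2. Comparing the intensities, we find $C>0$ such that $p'=p/C$ and
$\hat p'=C\hat p$ on $]0,A]$. Put $\eta=Cd'-d$ and $\hat\eta=\hat d'/C-\hat d$.
By (\ref{kb}), the equality of the products becomes
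$$\eta\,\hat\kappa_a(\theta)+\hat\eta\,\kappa_b(\theta)+\eta\hat\eta\,\theta=0.$$
Letting $\theta\to0$ gives $\eta\hat p(a)+\hat\eta p(b)=0$ for all $a,b\le A$.
If $(\eta,\hat\eta)\neq(0,0)$, then both numbers are nonzero, and $p$ and
$\hat p$ are constant on $]0,A]$. The second point of Lemma~\ref{pos} then
forces $d>0$ and $\hat d>0$, contradicting the first.

So $\eta=\hat\eta=0$, which means that $W'=CW$ and $\hat W'=\hat W/C$ on
$[0,A[$. Since $\partial_\theta\kappa/\kappa=\lc\rho$, the measure
$(t\,W(dt))*\hat W$ has Laplace transform $\lc\rho(\theta)/\theta$. Its density
is therefore $t\mapsto\int_0^t\rho$. This measure is the same for $X$ and $X'$
on $[0,A[$, which proves 1.
\end{demo}

If $X$ is symmetric and not compound Poisson, then $\rho=1/2$ almost
everywhere by $(*)$. Each $\mc_{a,b}$ then has exactly the Brownian law. We do
not know whether the Brownian law for a single pair $(a,b)$ already forces
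$\rho=1/2$ near $0$.

\section{Description of the tails}

By (\ref{kb}) and Lemma~\ref{pos}, $\kappa_b(\theta)$ extends to an entire
function. On $\R$, it is strictly increasing, positive at $0$, and tends to
$-\infty$ at $-\infty$. Let $-\gamma<0$ be its real zero and
$m=\partial_\theta\kappa_b(-\gamma)$. Define $\hat\gamma$ and $\hat m$ from
$\hat\kappa_a$ in the same way.

\begin{theo}\label{tail}{\bf (Tail of the durations)}
As $t\to\infty$,
$$P[\Delta_1>t]\sim\left|\begin{array}{lll}
e^{-\gamma t}/(m\,\hat\kappa_a(-\gamma))&{\rm if}&\gamma<\hat\gamma,\\[2pt]
t\,e^{-\gamma t}/(m\,\hat m)&{\rm if}&\gamma=\hat\gamma,\\[2pt]
e^{-\hat\gamma t}/(\hat m\,\kappa_b(-\hat\gamma))&{\rm if}&\gamma>\hat\gamma.
\end{array}\right.$$
\end{theo}

\begin{demo}
The function
$$\kappa_b(\theta-\gamma)=d\theta+\int_{]0,b[}(1-e^{-\theta t})e^{\gamma t}\,\Pi(dt)$$
is the exponent of a subordinator with mean $m$, which is not arithmetic by
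Lemma~\ref{pos}. Let $R$ be its potential measure. By the renewal theorem
\cite[XI.1]{Feller}, applied to the value of the subordinator at an
independent exponential time, $R]t,t+\eta]$ is bounded in $t$ and tends to
$\eta/m$, for each $\eta>0$. Define $\hat R$ similarly.

The function $G(t)=P[\Delta_1>t]$ has Laplace transform
$1/(\kappa_b\hat\kappa_a)$. Hence
$$e^{\gamma t}G(t)\,dt=R*\big(e^{(\gamma-\hat\gamma)t}\hat R(dt)\big).$$
If $\gamma<\hat\gamma$, the second factor has finite mass
$1/\hat\kappa_a(-\gamma)$. By dominated convergence,
$\int_t^{t+\eta}e^{\gamma s}G(s)ds\to\eta/(m\hat\kappa_a(-\gamma))$. If
$\gamma=\hat\gamma$, this integral is equivalent to
$(\eta/m)\hat R[0,t]$, hence to $\eta t/(m\hat m)$. As $G$ is nonincreasing,
\begin{equation}\label{mono}
\frac{e^{-\gamma\eta}}\eta\int_t^{t+\eta}e^{\gamma s}G(s)\,ds
\le e^{\gamma t}G(t)\le
\frac{e^{\gamma\eta}}\eta\int_{t-\eta}^{t}e^{\gamma s}G(s)\,ds.
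\end{equation}
We let $t\to\infty$, then $\eta\to0$. The third case is symmetric to the first.
\end{demo}

Now let $X$ be a standard Brownian motion. Leuridan \cite{L10} considers the
regenerative set of times $t\ge0$ at which $X$ equals its maximum over
$[(t-a)_+,t]$, and the tail $G_a$ of the L\'evy measure of the associated
subordinator. He proves in \cite[Section 7.2]{L10} that
$\lc G_a(\theta)=\sqrt{2\pi a}/M(-a\theta)$. The first equivalent below is the
conjecture stated there. Let $x_0\approx0.854$ be the positive zero of $M$,
and $\lambda=-M'(x_0)={}_1F_1(\frac12;\frac32;x_0)$.

\begin{coro}{\bf (Brownian tails)}
As $t\to\infty$,
$$G_a(t)\sim\frac{\sqrt{2\pi}}{\lambda\sqrt a}\,e^{-x_0t/a},\qquad
P[\Delta_1>t]\sim\left|\begin{array}{lll}
\dfrac{\pi\sqrt{b/a}}{\lambda M(x_0b/a)}\,e^{-x_0t/a}&{\rm if}&a>b,\\[10pt]
\dfrac{\pi t}{\lambda^2a}\,e^{-x_0t/a}&{\rm if}&a=b.
\end{array}\right.$$
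\end{coro}

\begin{demo}
Since $\hat\kappa_a(\theta)=M(-a\theta)/\sqrt{\pi a}$, we have
$\hat\gamma=x_0/a$ and $\hat m=\lambda\sqrt{a/\pi}$, and similarly for $\gamma$
and $m$ with $b$ in place of $a$. Theorem~\ref{tail} gives the second
equivalent. Moreover $\lc G_a=\sqrt2/\hat\kappa_a$, so
$e^{\hat\gamma t}G_a(t)dt=\sqrt2\,\hat R(dt)$. As $G_a$ is nonincreasing, the
bounds (\ref{mono}) apply to it with $\hat\gamma$ in place of $\gamma$. They
give $e^{\hat\gamma t}G_a(t)\to\sqrt2/\hat m$.
\end{demo}

Note the factor $t$ when $a=b$: the simple pole of the Laplace transform of
$\Delta_1$ mentioned in \cite[Section 7.2]{L10} is double in that case.

\section{Joint law of all the sets $\mc_{a,b}$}

Knowing all the sets $\mc_{a,b}$ amounts to knowing the set of triples
$$\tc=\{(t-U_t,\ t,\ t+V_t)\ ;\ U_t\wedge V_t>0\}.$$
Let $X=B$ be a standard Brownian motion. The ranges are then finite, and by
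Lemma~\ref{ties}, almost surely,
\begin{equation}\label{triples}
\tc=\{(l,t,r): l<t<r\ ;\ B_l=B_t=B_r=\max_{[l,r]}B\}.
\end{equation}
A compact subset of $\{l<t<r\}$ contains a bounded number of points of $\tc$.
So the law of $\tc$ is determined by its correlation functions, that is, by
the densities of its factorial moment measures.

Say that a family of triples $(l_k,t_k,r_k)$ is {\it noncrossing} if, for any
two of them, either the intervals $[l_k,r_k]$ are disjoint, or one of them is
contained in $]l_k,t_k[$ or in $]t_k,r_k[$, where $k$ is the index of the
other. For such a family, let $u_k$ be the length of what remains of
$]l_k,t_k[$ after removing all the intervals $[l_j,r_j]$ that it contains.
Define $v_k$ in the same way from $]t_k,r_k[$.

\begin{theo}\label{joint}{\bf (Correlation functions of all the Brownian maxima)}
For every $n\ge1$, the $n$-point correlation function of $\tc$ is
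$$\prod_{k=1}^n\frac1{4\pi\,(u_kv_k)^{3/2}}$$
on the noncrossing families, and $0$ elsewhere.
\end{theo}

These triples are the analogue on the line of the triangles in Aldous's
Brownian triangulation \cite{Aldous}. The formula is the continuous
counterpart of the product of Catalan numbers which counts the triangulations
of a polygon containing given triangles.

\begin{demo}
Two distinct triples of $\tc$ have different heights. The interval $[l,r]$ of
the lower one cannot contain any of the three coordinates of the higher one.
So $\tc$ is noncrossing.

For a local maximum $t$, let $B^{(t)}$ be the path obtained by cutting out
$[t-U_t,t+V_t]$:
$$B^{(t)}_s=B_{t-U_t+s}-B_t\quad(s\le0),\qquad
B^{(t)}_s=B_{t+V_t+s}-B_t\quad(s\ge0).$$
The Palm formula of Neveu and Pitman \cite{NP}, recalled in
\cite[Theorem 1.3]{PT}, gives for every measurable $F\ge0$
\begin{equation}\label{palm}
\E\Big[\sum_tF(t,U_t,V_t,B^{(t)})\Big]
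=\int_{\R\times]0,\infty[^2}\E[F(t,u,v,B)]\ \frac{dt\,du\,dv}{4\pi(uv)^{3/2}},
\end{equation}
where the sum runs over the local maxima. This proves the case $n=1$.

We proceed by induction. It suffices to consider the noncrossing families
whose $3n$ coordinates are in a given order. After relabelling, $[l_n,r_n]$
contains no coordinate of another triple. Thus $u_n=t_n-l_n$ and
$v_n=r_n-t_n$. Let $\psi(s)=s-l_n$ for $s<l_n$ and $\psi(s)=s-r_n$ for $s>r_n$.

Cutting out $[l_n,r_n]$ does not change the maximum of $B$ on a larger
interval, since $B\le B_{l_n}=B_{r_n}$ on $[l_n,r_n]$. By (\ref{triples}),
$\psi$ therefore maps the triples of $B$ with no coordinate in $[l_n,r_n]$
bijectively onto the triples of $B^{(t_n)}$ with no zero coordinate.

Apply (\ref{palm}) to the sum over the $n$-th triple, and then the induction
hypothesis to the $n-1$ triples of the remaining Brownian path. For fixed
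$(l_n,t_n,r_n)$, the map $\psi$ preserves Lebesgue measure, as well as the
lengths $u_k$ and $v_k$ for $k<n$. The density is thus the product of
$(4\pi)^{-1}(u_nv_n)^{-3/2}$ and of the $n-1$ other factors.
\end{demo}

We end by showing that the universality of Theorem~\ref{univ} does not extend
to this joint law. In particular, the condition on the windows in
Theorem~\ref{corr} cannot be removed.

\begin{prop}\label{char}
If the set $\tc$ of a L\'evy process $X$ has the law given in
Theorem~\ref{joint}, then $X$ is a nonzero multiple of a standard Brownian
motion.
\end{prop}

\begin{demo}
By Theorem~\ref{univ}, $\rho=1/2$ almost everywhere. So $X$ is not compound
Poisson, and by $(*)$, $P[X_t<0]=1/2$ for almost every $t$. Blumenthal's
zero-one law shows that $X$ immediately enters both open half-lines.

Suppose that $X$ has negative jumps. Let $s$ be the first positive time of a
jump below $-\eta$, with $\eta>0$ small enough for $s$ to be finite. By the
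strong Markov property and time reversal, almost surely, for each $j\ge1$, the
supremum of $X$ on $[s,s+1/j]$ exceeds the values at both ends. Hence $X^*$
attains its maximum over $]s,s+1/j[$ at some point $t_j$, which is unique by
Lemma~\ref{ties}. For large $j$, we have $X^*_{t_j}<X_{s-}=X^*_s$, so
$t_j-U_{t_j}=s$. Since $t_j\to s$, infinitely many triples have the same first
coordinate. This is impossible for a noncrossing set.

Reversing time exchanges $U$ and $V$, by Lemma~\ref{ties}, and changes the
sign of the jumps. So $X$ has no positive jumps either. It is therefore a
Brownian motion with drift, and $\rho=1/2$ forces the drift to vanish.
\end{demo}

\begin{thebibliography}{9}

\bibitem{AE} J. Abramson, S.N. Evans, {\it Lipschitz minorants of Brownian
motion and L\'evy processes}, Probab. Theory Related Fields {\bf 158} (2014),
809--857.

\bibitem{Aldous} D. Aldous, {\it Recursive self-similarity for random trees,
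random triangulations and Brownian excursion}, Ann. Probab. {\bf 22} (1994),
527--545.

\bibitem{Bertoin} J. Bertoin, {\it L\'evy Processes}, Cambridge University
Press (1996).

\bibitem{Feller} W. Feller, {\it An Introduction to Probability Theory and Its
Applications}, Vol. II, second edition, Wiley (1971).

\bibitem{L10} C. Leuridan, {\it Un processus ponctuel associ\'e aux maxima
locaux du mouvement brownien}, Probab. Theory Related Fields {\bf 148} (2010),
457--477; arXiv:1004.5530.

\bibitem{L26} C. Leuridan, {\it Selecting Brownian local maxima using slopes},
arXiv:2612.02059 (2026).

\bibitem{NP} J. Neveu, J. Pitman, {\it Renewal property of the extrema and
tree property of the excursion of a one-dimensional Brownian motion},
S\'eminaire de Probabilit\'es XXIII, Lecture Notes in Math. {\bf 1372},
Springer (1989), 239--247.

\bibitem{PT} J. Pitman, W. Tang, {\it The argmin process of random walks,
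Brownian motion and L\'evy processes}, Electron. J. Probab. {\bf 23} (2018),
paper 60; arXiv:1610.01524.

\bibitem{Sato} K. Sato, {\it L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press (1999).

\end{thebibliography}

\end{document}
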